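\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title{Pseudo-dual pairs and restriction of coherent cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H/L\subset G/K$ be a holomorphic embedding of Hermitian symmetric spaces given, for instance, by a classical symmetric pair. We determine the pairs of discrete series of $G$ and $H$ that are joined by a non-zero restriction map in coherent cohomology. The answer is a branching law, with respect to $L$, for the subgroup $H_0$ associated to $H$. It holds for all Harish-Chandra parameters and does not require the restriction to be admissible. For $U(r,s)\supset U(r-1,s)$ we prove a conjecture of Harris, Kobayashi and Speh, together with its converse.
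\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\pi$ be a discrete series representation of a reductive group $G$, and $\pi'$ one of a reductive subgroup $H$. The branching problem asks for the $H$-intertwining operators $S:\pi\to\pi'$. When $H/L\subset G/K$ is a holomorphic embedding of Hermitian symmetric spaces, number theory asks for more. The representation $\pi$ contributes to the coherent cohomology of Shimura varieties for one irreducible representation $W$ of $K$ and in one degree $q$. Likewise $\pi'$ determines $W'$ and $q'$. One wants to know whether $S$ induces a non-zero restriction map in this cohomology, because the automorphic periods attached to $(\pi,\pi')$ are then cup products.

The question goes back to Harris \cite{Ha1} and Harris--Kudla \cite{HK}. For unitary groups, the case $W'\subset W$ is studied in \cite{HL,Ha2}. Loeffler, Pilloni, Skinner and Zerbes \cite{LPSZ} reached further weights for $GSp_4$ by using bundles which are not semisimple. Harris, Kobayashi and Speh \cite{HKS} singled out a class of \emph{coherent} pairs $(\pi,\pi')$ for $U(r,s)\supset U(r-1,s)$. They conjectured that every coherent pair gives a non-zero map in cohomology once the coefficients are tensored with suitable finite-dimensional representations. They proved this for the pairs with $W'\subset W$, which they call \emph{elementary}, and for the pairs one translation step away from these.

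Our starting point is the duality theorem of {\O}rsted and Vargas \cite{OV2}. Let $(G,H)$ be a symmetric pair with associated subgroup $H_0$, and let $Z\subset\pi$ and $Z'\subset\pi'$ be the lowest types. If $\pi$ is $H$-admissible, they show, by restricting reproducing kernels to $H_0$, that
\[
\Hom_H(\pi',\pi)\cong\Hom_L(Z',\,\cU(\fh_0)Z).
\]
Most restrictions of arithmetic interest have continuous spectrum, so this formula does not apply to them. We show that its principle survives if the lowest types are replaced by $W$ and $W'$, and $\cU(\fh_0)W$ is formed in the generalized Verma module generated by $W$. Whenever $q=q'$, restriction in coherent cohomology gives a surjection
\begin{equation}\tag{$\dagger$}
\Hom_H(\pi,\pi')\longrightarrow\Hom_L(W',\,\cU(\fh_0)W)^* .
\end{equation}
If $q\ne q'$, or if the right-hand side is zero, then all restriction maps vanish, whatever the coefficients. This is Theorem~\ref{main}. It covers the symmetric pairs of holomorphic type in the classical groups, their diagonal embeddings, and a number of exceptional or non-symmetric pairs.

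One consequence is Theorem~\ref{hks}, which proves the conjecture of \cite{HKS}. Another is Corollary~\ref{unitary}: no pairs other than the coherent ones are seen by restriction. We also obtain the corresponding results for orthogonal groups and for cup products.

The proof is an induction on the degree in $\cU(\fh_0)W$. In degree zero we construct $S$ by restricting the reproducing kernel of $\pi$ to $H$. A derivative in the directions tangent to $H_0/L$ lowers the degree by one, and it can be transported to discrete series by a translation functor. An inequality for moment maps shows that the parameters never leave their Weyl chamber.

Section 2 fixes notation and states the results we quote. Section 3 states the theorem and proves everything except the surjectivity, which is the subject of Section 4. Section 5 contains the examples and the proof of the conjecture. Section 6 lists pairs to which the theorem applies.

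\section{Preliminaries and notation}

Let $G$ be a connected linear reductive Lie group with compact centre, and $K$ a maximal compact subgroup such that $G/K$ is Hermitian. German letters denote complexified Lie algebras. We write $\fg=\fk+\fp^++\fp^-$ and $\fP=\fk+\fp^-$. Fix a maximal torus of $K$ and a system of positive compact roots, with half sum $\rho_K$. Let $\Phi(\fp^+)$ be the set of roots in $\fp^+$, and let $X_\beta$ be orthonormal root vectors. For a module $A$, $\rho(A)$ is half the sum of its weights.

The \emph{parameter} of the irreducible $K$-module $W$ with highest weight $\Lambda$ is $\lambda=\Lambda+\rho_K-\rho(\fp^+)$. We write $W=W_\lambda$, fix a highest weight vector $w_\lambda$, and put
\[
N(\lambda)=\{\beta\in\Phi(\fp^+):(\lambda,\beta)<0\},\quad q(\lambda)=|N(\lambda)|,\quad
\omega_\lambda=\bigwedge_{\beta\in N(\lambda)}X_{-\beta}.
\]
For a finite-dimensional $(\fP,K)$-module $A$, let $M(A)=\cU(\fg)\otimes_{\cU(\fP)}A$. On a $K$-module we let $\fp^-$ act by zero. Then $M(W_\lambda)=S(\fp^+)\otimes W_\lambda$ has infinitesimal character $\lambda$. The coherent cohomology of a $(\fg,K)$-module $Y$ is
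\[
H^i(\fP,K;Y\otimes A^*)=\Ext^i_{\fg,K}(M(A),Y).
\]
It is computed by the complex $\Hom_K(\bigwedge^\bullet\fp^-\otimes A,Y)$. We write Yoneda products as compositions. Modules with different generalized infinitesimal characters have no $\Ext$ between them.

For regular $\lambda$, let $\Psi_\lambda$ be the positive system it defines, $\pi_\lambda$ the discrete series with Harish-Chandra parameter $\lambda$, and $Z_\lambda$ its lowest $K$-type. We use the same letter for $\pi_\lambda$ and for its Harish-Chandra module.

We shall use the following known results.

\smallskip\noindent
\textbf{(A)} \cite{Ha1,BHR} The group $\Ext^i_{\fg,K}(M(W_\xi),\pi_\lambda)$ vanishes unless $\xi=\lambda$ and $i=q(\lambda)$. The whole complex $\Hom_K(\bigwedge^\bullet\fp^-\otimes W_\lambda,\pi_\lambda)$ is one-dimensional. It is spanned by a map $c_\lambda$ which sends the irreducible $K$-module generated by $\omega_\lambda\otimes w_\lambda$ onto $Z_\lambda$ and kills its orthogonal complement.

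\smallskip\noindent
\textbf{(B)} \cite[Chapters 5, 9]{Hu} Let $\xi,\eta$ be regular parameters. Suppose that $\Ext^1_{\fg,K}(M(W_\xi),M(W_\eta))\neq0$, or that $\xi\ne\eta$ and $\Hom_\fg(M(W_\xi),M(W_\eta))\ne0$. Then $q(\xi)<q(\eta)$. This is strong linkage combined with BGG reciprocity.

\smallskip\noindent
\textbf{(C)} \cite{HS}, \cite[Chapters 7, 8]{Vo} The characters of the $\pi_\xi$ with $\Psi_\xi=\Psi_\lambda$ extend to a family of virtual characters $\Theta(\xi)$, indexed by the translates of $\lambda$ by weights. Here $\Theta(\xi)$ has infinitesimal character $\xi$. For finite-dimensional $F$ we have $\Theta(\xi)\operatorname{ch}F=\sum_\mu\Theta(\xi+\mu)$, summed over the weights of $F$ with multiplicity. For a compact simple root $\alpha$ of $\Psi_\lambda$ we have $\Theta(s_\alpha\xi)=-\Theta(\xi)$.

\smallskip\noindent
\textbf{(D)} \cite{Pa,PV} Let $L\subset K$ be closed and connected. If the irreducible $L$-module of highest weight $\Lambda'$ occurs in the irreducible $K$-module of highest weight $\Lambda$, then $\Lambda'+\rho_L$ is the restriction to $\fl$ of a point of the coadjoint orbit $K\cdot(\Lambda+\rho_K)$. This is spin quantization commuting with reduction, applied to an orbit on which $L$ has abelian stabilizers.

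\smallskip\noindent
\textbf{(E)} \cite{Su} Let $\varphi_\lambda(g)\in\End(Z_\lambda)$ be the compression of $\pi_\lambda(g)$ to $Z_\lambda$. Then $\varphi_\lambda(\exp X)$ is positive definite for every real $X\in\fp^++\fp^-$.

\smallskip\noindent
\textbf{(F)} \cite{OV1} Let $H\subset G$ be a closed reductive subgroup and $u\in\pi_\lambda$ a $K$-finite vector. Then $v\mapsto\langle\pi_\lambda(\cdot)v,u\rangle|_H$ is a bounded map from $\pi_\lambda$ to $L^2(H)$.

\section{The duality theorem}

\subsection{Statement}
Let $H\subset G$ be a closed connected reductive subgroup with compact centre, stable under the Cartan involution $\theta$, and let $L=H\cap K$. Throughout, we assume:
\begin{itemize}
\item[(H1)] There is $z\in i\operatorname{Lie}(L)$ such that $\operatorname{ad}z$ is $0$ on $\fk$ and $\pm1$ on $\fp^\pm$.
\item[(H2)] There are a finite-dimensional representation $F$ of $G$, on which all eigenvalues of $z$ are at most $1$, and an $H$-fixed vector $e\in F$ such that $\{X\in\fp^+:Xe=0\}=\fh\cap\fp^+$.
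\end{itemize}
Section 6 lists such pairs. Objects attached to $H$ carry a prime, so that $\fh=\fl+\fp'^++\fp'^-$. The letter $\nu$ always denotes a regular parameter for $H$.

Let $\fn$ be the orthogonal complement of $\fp'^+$ in $\fp^+$. If $H$ is open in the fixed group of an involution $\sigma$, and $\fh_0=\fg^{\sigma\theta}$, then $\fn=\fp^+\cap\fh_0$. In that case
\[
S(\fn)\otimes W=\cU(\fh_0)W\subset M(W).
\]
In general, the subspaces $M^k=S(\fp'^+)S^{\le k}(\fn)W$ form an increasing filtration of $M(W)$ by $(\fh,L)$-submodules, and the Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{filt}
M^k/M^{k-1}\cong M'(S^k(\fn)\otimes W).
\end{equation}
The element $z$ acts by scalars on irreducible modules $W$ and $W'$. Hence $W'$ can occur in $S^k(\fn)\otimes W$ only for $k=z|_{W'}-z|_W$. We call this number the \emph{order} of the pair.

For $W=W_\lambda$ and $W'=W'_\nu$, put
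\[
\cD(\lambda,\nu)=\Hom_{\fh,L}(M'(W'),M(W)).
\]
By \cite{KP}, this is the space of $H$-equivariant holomorphic differential operators from the bundle with fibre $W^*$ on $G/K$ to the bundle with fibre $W'^*$ on $H/L$. An element $D$ maps $W'$ into $S^k(\fp^+)\otimes W$, where $k$ is the order. Its \emph{symbol} is the component of $D|_{W'}$ in $S^k(\fn)\otimes W$.

We write $\Hom_H(\pi_\lambda,\pi'_\nu)$ for the bounded intertwining operators. If $q(\lambda)=q(\nu)$, then by (A) the equation
\[
S\circ c_\lambda\circ D=\langle D,S\rangle\,c'_\nu
\]
defines a number $\langle D,S\rangle$. It is the map that $D$ and $S$ induce between the two one-dimensional coherent cohomology groups.

\begin{thm}\label{main}
Assume (H1) and (H2). Let $\pi_\lambda$ and $\pi'_\nu$ be discrete series of $G$ and $H$, and put $\mathcal M=\Hom_L(W'_\nu,S(\fn)\otimes W_\lambda)$.
\begin{itemize}
\item[i)] If $\mathcal M\ne0$, then $q(\nu)\le q(\lambda)$.
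\item[ii)] If $q(\nu)=q(\lambda)$, the symbol is an isomorphism $\cD(\lambda,\nu)\to\mathcal M$.
\item[iii)] If $q(\nu)=q(\lambda)$, then for every non-zero $D\in\cD(\lambda,\nu)$ there is $S\in\Hom_H(\pi_\lambda,\pi'_\nu)$ with $\langle D,S\rangle\neq0$. In particular, $\pi'_\nu$ occurs discretely in $\pi_\lambda|_H$ with multiplicity at least $\dim\mathcal M$.
\item[iv)] Suppose that $q(\nu)\neq q(\lambda)$ or $\mathcal M=0$. Let $A$ and $A'$ be finite-dimensional modules for $(\fP,K)$ and $(\fP',L)$. Then any two $(\fh,L)$-maps $M'(A')\to M(A)$ and $\pi_\lambda\to\pi'_\nu$ induce the zero map
\[
H^\bullet(\fP,K;\pi_\lambda\otimes A^*)\longrightarrow H^\bullet(\fP',L;\pi'_\nu\otimes A'^*).
\]
\end{itemize}
\end{thm}

\begin{rmk}
Parts ii) and iii) give $(\dagger)$. When $q(\lambda)=0$ we have $M(W_\lambda)=\pi_\lambda$, and $(\dagger)$ is the known duality for holomorphic discrete series \cite{JV,KP,OV2}. In general $(\dagger)$ is not injective; see Remark~\ref{strict}.
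\end{rmk}

\subsection{An exact functor}
A \emph{standard filtration} of an $(\fh,L)$-module $B$ is an exhaustive increasing filtration whose quotients have the form $M'(W'')$, with $W''$ irreducible, each $W''$ occurring finitely often. By \eqref{filt}, $M(W)$ has one. Fix $\nu$ and put
\[
\cH(B)=\Ext^{q(\nu)}_{\fh,L}(B,\pi'_\nu).
\]

\begin{lem}\label{exact}
If $B$ has a standard filtration, then $\Ext^i_{\fh,L}(B,\pi'_\nu)=0$ for $i\ne q(\nu)$, and $\dim\cH(B)$ is the number of quotients equal to $M'(W'_\nu)$. Hence $\cH$ takes short exact sequences of such modules to short exact sequences.
\end{lem}

\begin{proof}
The module $B$ is the direct sum of its primary components for the centre of $\cU(\fh)$, and only the component of $\nu$ contributes. That component has a finite standard filtration. Apply (A) to $H$ and use induction on its length.
\end{proof}

\subsection{The normal derivative}
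Let $F_1$ be the eigenspace of $z$ in $F$ for the eigenvalue $1$. The projection $F\to F_1$ along the other eigenspaces is a $(\fP,K)$-map, because $\fp^-$ lowers eigenvalues and $1$ is the largest possible one. Define an $(\fh,L)$-map
\[
\delta:\ M(W)\xrightarrow{\ \cdot\,\otimes e\ }M(W)\otimes F\cong M(W\otimes F)\longrightarrow M(W\otimes F_1).
\]

\begin{lem}\label{delta}
The kernel of $\delta$ is $M^0$, and its cokernel has a standard filtration. For $k\geq 1$, $S^k(\fn)\otimes W$ embeds in $S^{k-1}(\fn)\otimes W\otimes F_1$. If $W_{\lambda_1}$ occurs in $W_\lambda\otimes F_1$, then $\lambda_1-\lambda$ is a weight of $F_1$, and
\begin{equation}\label{monotone}
(\lambda_1,\beta)\ge(\lambda,\beta)\qquad\text{for all }\beta\in\Phi(\fp^+).
\end{equation}
\end{lem}

\begin{proof}
Since $ze=0$, a product of $j$ elements of $\fp^+$ takes $e$ into the eigenspace for $j$. Repeated use of $(Xm)\otimes f=X(m\otimes f)-m\otimes Xf$ therefore gives
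\[
\delta(X_1\cdots X_k\,w)=-\sum_{i}X_1\cdots\widehat{X_i}\cdots X_k\,(w\otimes X_ie)\qquad(X_i\in\fp^+).
\]
By (H2), $X\mapsto Xe$ is zero on $\fp'^+$ and injective on $\fn$. So $\delta$ kills $M^0$ and lowers the filtration by one. On the quotient \eqref{filt} it is induced by the total derivative $S^k(\fn)\to S^{k-1}(\fn)\otimes\fn\subset S^{k-1}(\fn)\otimes F_1$, up to sign. This map is injective for $k\ge1$, which proves the first two sentences.

The highest weight of a constituent of $W_\lambda\otimes F_1$ is that of $W_\lambda$ plus a weight $\mu$ of $F_1$. For $\beta\in\Phi(\fp^+)$, $\mu+\beta$ is not a weight of $F$, so $(\mu,\beta)\ge0$.
\end{proof}

\subsection{The inequality between the degrees}
In this subsection $\lambda$ is allowed to be singular.

\begin{lem}\label{index}
Suppose that $W'_\nu$ occurs in $W_\lambda|_L$. Then $q(\nu)\le q(\lambda)$. If equality holds, then $\langle\omega'_\nu,g\,\omega_\lambda\rangle\ne0$ for some $g\in K$.
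\end{lem}

\begin{proof}
The functional $\rho(\fp^+)$ is half the trace on $\fp^+$. It is $K$-invariant and restricts to $\rho(\fp'^+)+\rho(\fn)$ on $\fl$. By (D) there is therefore $g\in K$ such that $\xi=g\cdot\lambda$ satisfies
\[
\xi|_\fl=\nu-\rho(\fn).
\]
Consider the Hermitian form $b(X)=\xi([\overline X,X])$ on $\fp^-$, where the bar is conjugation with respect to $\operatorname{Lie}(G)$. It is diagonal in the orthonormal basis $gX_{-\beta}$, and $b(gX_{-\beta})$ has the sign of $(\lambda,\beta)$. Its restriction to $\fp'^-$ is diagonal in the root vectors $X'_{-\gamma}$ of $\fh$, and $b(X'_{-\gamma})$ has the sign of $(\nu-\rho(\fn),\gamma)$.

Since $\fp^+$ is abelian, $X'_\gamma$ annihilates $\fn$ for $\gamma\in\Phi(\fp'^+)$. Hence every weight of $\fn$ pairs non-negatively with $\gamma$, and so does $\rho(\fn)$. It follows that $b$ is negative definite on the span $U'$ of the $X'_{-\gamma}$ with $\gamma\in N(\nu)$.

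Let $U$ be the span of the $gX_{-\beta}$ with $\beta\in N(\lambda)$. As $b\ge0$ on $U^\perp$, the orthogonal projection $U'\to U$ is injective. This gives the inequality. In case of equality the projection is bijective, and its determinant is $\langle\omega'_\nu,g\omega_\lambda\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} i)]
We prove it for all $\lambda$, regular or not, by induction on the order $k$. The case $k=0$ is Lemma~\ref{index}. If $k>0$, Lemma~\ref{delta} shows that $W'_\nu$ occurs in $S^{k-1}(\fn)\otimes W_{\lambda_1}$ for some constituent $W_{\lambda_1}$ of $W_\lambda\otimes F_1$. Then $q(\nu)\le q(\lambda_1)\le q(\lambda)$, by induction and \eqref{monotone}.
\end{proof}

\subsection{Proof of ii) and iv), and reduction of iii)}
Assume $q(\nu)=q(\lambda)$, and write $M'=M'(W'_\nu)$. Let $M'(W'_\eta)$ be a quotient in the standard filtration of $M(W_\lambda)$ with the same infinitesimal character as $M'$. By i), $q(\eta)\le q(\nu)$. By (B), $\Ext^1(M',M'(W'_\eta))=0$, and $\Hom(M',M'(W'_\eta))$ is $\mathbb C$ for $\eta=\nu$ and zero otherwise. Thus $\Hom(M',\cdot)$ is exact along the filtration, and only the step of order $k$ contributes. So
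\[
\cD(\lambda,\nu)\cong\Hom(M',M^k/M^{k-1})=\mathcal M
\]
by means of the symbol. This proves ii).

The pairing $\Hom(M',B)\times\cH(B)\to\cH(M')=\mathbb C\,c'_\nu$ is perfect when $B$ is one of these quotients. Both functors are exact along the filtration, so the pairing is perfect for $B=M(W_\lambda)$. Therefore iii) follows from the next statement, which we prove in Section 4.

\begin{prop}\label{surj}
If $\lambda$ is regular and $q(\lambda)=q(\nu)$, the map $S\mapsto S\circ c_\lambda$ from $\Hom_H(\pi_\lambda,\pi'_\nu)$ to $\cH(M(W_\lambda))$ is surjective.
\end{prop}

We now prove iv). By (A), the source is concentrated in degree $q(\lambda)$ and the target in degree $q(\nu)$. So we may assume that both equal $q$ and that $\mathcal M=0$. Let $C$ be the primary component of $\lambda$ in the $\fg$-module $M(A)$. It has a finite filtration with quotients $M(W_\xi)$, where each $\xi$ is conjugate to $\lambda$. By (B) we can reorder the filtration so that the quotients with $\xi\neq\lambda$ and $q(\xi)\ge q$ come first. Let $C_0$ be the submodule they form.

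By (A), $\Ext^\bullet(C_0,\pi_\lambda)=0$. Hence every class $c\in\Ext^q(M(A),\pi_\lambda)$ is pulled back from $C/C_0$. The quotients of $C/C_0$ have $\xi=\lambda$ or $q(\xi)<q$. In both cases $\cH(M(W_\xi))=0$, by Lemma~\ref{exact} together with $\mathcal M=0$ or i). So $\cH(C/C_0)=0$, and $S\circ c=0$ for every $(\fh,L)$-map $S:\pi_\lambda\to\pi'_\nu$. \qed

\subsection{Relation to earlier methods}
The filtration \eqref{filt} is the expansion in normal derivatives of Jakobsen--Vergne \cite{JV}. The construction of intertwining operators by restriction of matrix coefficients appears in \cite{HL,OV1,OV2}, and the use of positivity to show that they are non-zero is due to Sun \cite{Su}. Januszewski \cite{Ja} has evaluated the integral in Lemma~\ref{positive} for a family of pairs of $U(n-1,1)\supset U(n-2,1)$. Translation of symmetry breaking operators is developed in \cite{KS,HKS}. The new steps here are Lemmas~\ref{index} and~\ref{translate} and the induction through $\delta$. They need neither multiplicity one nor prior knowledge of the branching law.

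\section{The duality theorem, proof of surjectivity}

For a $K$-finite $u\in\pi_\lambda$ and an $L$-finite $u'\in\pi'_\nu$, put
\[
S_{u,u'}(v)=\int_H\langle\pi_\lambda(h)v,u\rangle\,\pi'_\nu(h^{-1})u'\,dh .
\]
By (F) and the square integrability of $\pi'_\nu$, this weak integral defines an element of $\Hom_H(\pi_\lambda,\pi'_\nu)$. Let $\cS(\lambda,\nu)$ be the span of these operators. We shall prove Proposition~\ref{surj} with $S$ restricted to $\cS(\lambda,\nu)$.

\subsection{Order zero}

\begin{lem}\label{positive}
For every non-zero $f\in\Hom_L(Z'_\nu,Z_\lambda)$ there is $S\in\cS(\lambda,\nu)$ with $S\circ f\ne0$.
\end{lem}

\begin{proof}
Let $(u_i)$ be an orthonormal basis of $Z'_\nu$, and take $S=\sum_iS_{fu_i,u_i}$. Then
\[
\sum_j\langle Sfu_j,u_j\rangle=\int_H\tr\big(f^*\varphi_\lambda(h)f\,\varphi'_\nu(h^{-1})\big)\,dh .
\]
The integrand is invariant under left translation by $L$. At $h=\exp X$, with $X$ real in $\fp'^++\fp'^-$, it is the trace of a product of two positive definite operators, by (E) and the injectivity of $f$. So it is positive everywhere.
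\end{proof}

Suppose that $q(\lambda)=q(\nu)=q$ and that the order is $0$. By Lemma~\ref{exact} and (A), $\cH(M(W_\lambda))=\cH(M^0)$ is the dual of $\Hom_L(W'_\nu,W_\lambda)$. The value of $S\circ c_\lambda$ on $\iota\in\Hom_L(W'_\nu,W_\lambda)$ is given by the cochain
\begin{equation}\label{cochain}
S\circ c_\lambda\circ(1\otimes\iota):\ \textstyle\bigwedge^q\fp'^-\otimes W'_\nu\longrightarrow\pi'_\nu ,
\end{equation}
which is a multiple of $c'_\nu$. We must show that for $\iota\ne0$ it is non-zero for some $S\in\cS(\lambda,\nu)$. For $g\in K$,
\[
\big\langle\omega'_\nu\otimes\iota w'_\nu,\ g(\omega_\lambda\otimes w_\lambda)\big\rangle
=\langle\omega'_\nu,g\omega_\lambda\rangle\,\langle\iota w'_\nu,gw_\lambda\rangle .
\]
Neither factor vanishes identically: the first by Lemma~\ref{index}, and the second because $W_\lambda$ is irreducible. Both are analytic on the connected group $K$, so their product is non-zero. By (A), $c_\lambda(\omega'_\nu\otimes\iota w'_\nu)\neq0$. The vector $\omega'_\nu\otimes w'_\nu$ generates a copy of $Z'_\nu$, and on this copy $c_\lambda\circ(1\otimes\iota)$ is a non-zero map $f:Z'_\nu\to Z_\lambda$. Lemma~\ref{positive} now makes \eqref{cochain} non-zero.

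\subsection{A translation lemma}
The weight $\mu$ below need not be extremal, so the usual translation principle does not apply directly.

\begin{lem}\label{translate}
Let $\mu$ be a weight of $F_1$. Suppose that $\lambda$ and $\lambda_1=\lambda+\mu$ are regular and define the same positive system $\Psi$. Then the primary component $Y$ of $\lambda$ in $\pi_{\lambda_1}\otimes F^*$ is a direct sum of copies of $\pi_\lambda$.
\end{lem}

\begin{proof}
Let $\mathcal X$ be the set of elements $x$ of the Weyl group of $\fg$ such that $\lambda_1-x\lambda$ is a weight of $F$. By (C), the character of $Y$ is an integral combination of the $\Theta(x\lambda)$ with $x\in\mathcal X$.

We first show that $\mathcal X$ is closed downwards in the Bruhat order of $\Psi$. Let $x=s_\alpha y>y$, with $\alpha\in\Psi$ and $x\in\mathcal X$. Then $m=(y\lambda,\alpha^\vee)$ is a positive integer. The weight $\xi=\lambda_1-x\lambda$ satisfies $(\xi,\alpha^\vee)=(\lambda_1,\alpha^\vee)+m\ge m$. So $\xi-m\alpha=\lambda_1-y\lambda$ is also a weight of $F$.

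Next we show that $s_\alpha\notin\mathcal X$ for a noncompact simple root $\alpha$. Otherwise $\mu+m\alpha$ is a weight of $F$, where $m=(\lambda,\alpha^\vee)>0$. So is its reflection
\[
s_\alpha(\mu+m\alpha)=\mu-(\lambda_1,\alpha^\vee)\alpha .
\]
Here $\alpha(z)=\pm1$, $\mu(z)=1$ and $(\lambda_1,\alpha^\vee)>0$. Hence one of these two weights takes a value greater than $1$ on $z$, contrary to (H2).

Thus every $x\in\mathcal X$ is a product of compact simple reflections, and $\Theta(x\lambda)=\pm\Theta(\lambda)$ by (C). So all composition factors of $Y$ are equal to $\pi_\lambda$. The leading exponents of $Y$ are then exponents of $\pi_\lambda$, and the matrix coefficients of $Y$ are square integrable \cite{CM}. Therefore $Y$ embeds in a finite sum of copies of $L^2(G)$ and is completely reducible.
\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{surj}}
We use induction on the order $k$. If $k$ is not a non-negative integer, then $\cH(M(W_\lambda))=0$. The case $k=0$ was treated above. Let $k>0$, and put $M=M(W_\lambda)$ and $q=q(\lambda)=q(\nu)$.

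Now $\cH(M^0)=0$, so $\cH(M)=\cH(M/M^0)$. By Lemmas~\ref{exact} and~\ref{delta}, the map
\[
\delta^*:\ \cH(M(W_\lambda\otimes F_1))\longrightarrow\cH(M)
\]
is surjective. Decompose $W_\lambda\otimes F_1$ into irreducible summands $W_{\lambda_1}$, each of which has order $k-1$. It suffices to treat the image of one non-zero summand $\cH(M(W_{\lambda_1}))$.

For such a summand, Theorem~\ref{main} i), which we proved for singular parameters too, gives $q(\lambda_1)\ge q$. By \eqref{monotone}, $N(\lambda_1)\subset N(\lambda)$, so these sets are equal. Again by \eqref{monotone}, $(\lambda_1,\beta)>0$ for the remaining $\beta\in\Phi(\fp^+)$. Hence $\lambda_1$ is regular and $\Psi_{\lambda_1}=\Psi_\lambda$. By induction, $\cH(M(W_{\lambda_1}))$ is spanned by classes $S_1\circ c_{\lambda_1}$ with $S_1=S_{u,u'}\in\cS(\lambda_1,\nu)$.

Let $p:M\otimes F\to M(W_\lambda\otimes F_1)\to M(W_{\lambda_1})$ be the projection, which is a $\fg$-map. Under the adjunction
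\[
\Ext^q_{\fg,K}(M\otimes F,\pi_{\lambda_1})\cong\Ext^q_{\fg,K}(M,\pi_{\lambda_1}\otimes F^*),
\]
the class $c_{\lambda_1}\circ p$ corresponds to a class $\gamma$. By Lemma~\ref{translate} and (A), $\gamma=j\circ c_\lambda$ for some $(\fg,K)$-map $j:\pi_\lambda\to\pi_{\lambda_1}\otimes F^*$. Let $\varepsilon:\pi_{\lambda_1}\otimes F^*\to\pi_{\lambda_1}$ be contraction with $e$, which is an $H$-map. Then
\[
\delta^*(S_1\circ c_{\lambda_1})=S_1\circ c_{\lambda_1}\circ p\circ(\,\cdot\otimes e)=S_1\circ\varepsilon\circ\gamma=(S_1\varepsilon j)\circ c_\lambda .
\]

It remains to show that $S_1\varepsilon j$ belongs to $\cS(\lambda,\nu)$. The functional $v\mapsto\langle\varepsilon jv,u\rangle$ is $K$-finite, so it equals $\langle v,\tilde u\rangle$ for a $K$-finite vector $\tilde u\in\pi_\lambda$. For $K$-finite $v$ we have
\[
\langle\varepsilon\,(\pi_{\lambda_1}\otimes F^*)(g)\,jv,u\rangle=\langle\pi_\lambda(g)v,\tilde u\rangle ,
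\]
since both sides are analytic on $G$ and have the same derivatives at the identity. For $g\in H$ the left-hand side is $\langle\pi_{\lambda_1}(g)\varepsilon jv,u\rangle$. Hence $S_1\varepsilon j=S_{\tilde u,u'}$ on $K$-finite vectors. This proves Proposition~\ref{surj}, and with it Theorem~\ref{main}. \qed

\section{Examples}

\subsection{Unitary groups}
Let $G=U(r,s)$ act on $V=V^+\oplus V^-$, with $\fp^+=\Hom(V^-,V^+)$. Let $H=U(r-1,s)$ be the stabilizer of a unit vector of $V^+$, and let $V'$ be the orthogonal complement of that vector. In this subsection a \emph{symmetry breaking operator} is a continuous $H$-map between the smooth vectors. It is unique up to a scalar \cite{SZ}. Write
\[
\lambda=(a_1>\dots>a_r;\ b_1>\dots>b_s),\qquad\nu=(a'_1>\dots>a'_{r-1};\ b'_1>\dots>b'_s).
\]
Then $q(\lambda)=\#\{(i,j):a_i<b_j\}$ and $\fn\cong(V^-)^*$. By Weyl's branching law and Pieri's rule, $\dim\mathcal M\le1$, with equality if and only if
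\begin{equation}\label{inter}
a_1>a'_1>a_2>\dots>a'_{r-1}>a_r,\qquad b_1>b'_1>b_2>\dots>b_s>b'_s .
\end{equation}
The order is $\sum_j(b_j-b'_j-\frac12)$.

Under \eqref{inter}, $a'_i<b'_j$ implies $a_{i+1}<b_j$. So $q(\nu)=q(\lambda)$ holds exactly when the converse implications hold and no $b_j$ exceeds $a_1$. This means that the entries of $\lambda$ and $\nu$, listed together in decreasing order, consist of
\begin{equation}\label{pattern}
a_1,\ \text{followed by $r+s-1$ blocks, each of the form }(a'_i,a_{i+1})\text{ or }(b_j,b'_j).
\end{equation}
Up to the choice of complex structure, the pairs of type \eqref{pattern} are the coherent pairs of \cite{HKS}, and those of order zero are the elementary ones. Theorem~\ref{main} gives the following.

\begin{cor}\label{unitary}
A non-zero symmetry breaking operator $\pi_\lambda\to\pi'_\nu$ induces a non-zero map in coherent cohomology, for some coefficients $A,A'$ and some map $M'(A')\to M(A)$, if and only if \eqref{pattern} holds. In that case one may take $A=W_\lambda$, $A'=W'_\nu$ and any non-zero element of the line $\cD(\lambda,\nu)$.
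\end{cor}

\begin{rmk}\label{strict}
For $U(2,1)\supset U(1,1)$ and $b'_1>a'_1>a_1>b_1>a_2$, He's theorem \cite{He} gives a non-zero bounded operator $\pi_\lambda\to\pi'_\nu$. Here $q(\lambda)=q(\nu)=1$, but $\mathcal M=0$. So equality of the degrees is not sufficient for an operator to be seen in cohomology.
\end{rmk}

\subsection{The conjecture of Harris, Kobayashi and Speh}
The conjecture \cite[\S1]{HKS} asks for a non-zero map given by a morphism of bundles, whose coefficients are those of an elementary pair tensored with flat bundles. We prove it in the following form, with a single pair of irreducible representations.

\begin{thm}\label{hks}
Let $(\pi_\lambda,\pi'_\nu)$ be a coherent pair of degree $q$, and let $S$ be a non-zero symmetry breaking operator between them. There are irreducible finite-dimensional representations $E$ of $G$ and $E'$ of $H$, with extremal weights $\mu$ and $\mu'$, such that:
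\begin{itemize}
\item[a)] $\dim\Hom_H(E,E')=1$;
\item[b)] $(\pi_{\lambda+\mu},\pi'_{\nu+\mu'})$ is an elementary pair with the same pattern \eqref{pattern};
\item[c)] the maps $S$, $E\to E'$ and $W_{\lambda+\mu}^*\to W'^*_{\nu+\mu'}$ induce an isomorphism of one-dimensional spaces
\[
H^q(\fP,K;\pi_\lambda\otimes E\otimes W_{\lambda+\mu}^*)\longrightarrow H^q(\fP',L;\pi'_\nu\otimes E'\otimes W'^*_{\nu+\mu'}).
\]
\end{itemize}
\end{thm}

\begin{proof}
Put $n=r+s-1$. List the entries of $\lambda$ as $\lambda_0>\dots>\lambda_n$ and those of $\nu$ as $\nu_1>\dots>\nu_n$. The $k$-th block in \eqref{pattern} then consists of $\lambda_k$ and $\nu_k$. Let $m_k=\lambda_k-\nu_k-\frac12$ if it is a block $(b_j,b'_j)$, and $m_k=0$ otherwise.

Let $\varpi_k$ add $1$ to $\lambda_0,\dots,\lambda_{k-1}$, and let $\varpi'_k$ add $1$ to $\nu_1,\dots,\nu_k$. These are the highest weights of $\bigwedge^kV$ and $\bigwedge^kV'$ for $\Psi_\lambda$ and $\Psi'_\nu$. If $m_k>0$, adding $(\varpi_k,\varpi'_k)$ preserves the pattern, lowers $m_k$ by one and leaves the other $m_l$ unchanged. Put
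\[
\mu=\sum_km_k\varpi_k,\qquad\mu'=\sum_km_k\varpi'_k,
\]
and let $E,E'$ have these highest weights. Then b) holds, and a) follows from Weyl's branching law.

\smallskip\noindent\emph{One step.} Suppose that $m_k>0$. By (C), $\pi_{\lambda+\varpi_k}$ is a primary component of $\pi_\lambda\otimes\bigwedge^kV$, and similarly for $H$. We claim that the composite
\begin{equation}\label{step}
\pi_{\lambda+\varpi_k}\longrightarrow\pi_\lambda\otimes\textstyle\bigwedge^kV\longrightarrow\pi'_\nu\otimes\bigwedge^kV'\longrightarrow\pi'_{\nu+\varpi'_k}
\end{equation}
is non-zero.

Let $\Omega\in\cU(\fg)\otimes\End(\bigwedge^kV)$ be the diagonal action of the Casimir element, and put $t_\xi=|\lambda+\xi|^2-|\rho(\Psi_\lambda)|^2$ for each weight $\xi$ of $\bigwedge^kV$. For any module $Y$ with infinitesimal character $\lambda$, the product of all the $\Omega-t_\xi$ vanishes on $Y\otimes\bigwedge^kV$ \cite{Ko}. Also $t_\xi<t_{\varpi_k}$ for $\xi\neq\varpi_k$. So
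\[
P=\prod_{\xi\ne\varpi_k}\frac{\Omega-t_\xi}{t_{\varpi_k}-t_\xi}
\]
acts as the projection onto the primary component of $\lambda+\varpi_k$. Define $P'\in\cU(\fh)\otimes\End(\bigwedge^kV')$ in the same way, and extend it by zero on the $H$-stable complement of $\bigwedge^kV'$.

The partial trace $\tr_{\bigwedge^kV}(P'P)$ lies in $\cU(\fg)^H$, and this algebra is generated by the centres of $\cU(\fg)$ and $\cU(\fh)$ \cite{Kn}. Hence there is a rational function $c(\lambda,\nu)$, regular at strictly decreasing $\lambda$ and $\nu$, such that
\[
T\circ\tr_{\bigwedge^kV}(P'P)=c(\lambda,\nu)\,T
\]
for every $\fh$-map $T$ from a $\fg$-module with infinitesimal character $\lambda$ to an $\fh$-module with infinitesimal character $\nu$.

We compute $c$ on finite-dimensional modules $V_\lambda\supset V'_\nu$, labelled by their infinitesimal characters. These give a Zariski dense set of parameters. The compression of $P$ to $V'_{\nu+\varpi'_k}\subset V'_\nu\otimes\bigwedge^kV'$ is a scalar, the square of a reduced Wigner coefficient. By Biedenharn and Louck \cite{BL}, it equals
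\[
\frac{\prod_{i<k<j}(\lambda_i-\nu_j+\frac12)\ \prod_{j\le k\le i}(\nu_j-\lambda_i+\frac12)}
{\prod_{i<k\le i'}(\lambda_i-\lambda_{i'})\ \prod_{j\le k<j'}(\nu_j-\nu_{j'}+1)} .
\]
Taking traces shows that $c$ is this scalar times $\dim V'_{\nu+\varpi'_k}/\dim V'_\nu$. By Weyl's dimension formula, $c$ is given by the same fraction with each $\nu_j-\nu_{j'}+1$ replaced by $\nu_j-\nu_{j'}$.

For our coherent pair, every factor in the numerator is positive, except for $\nu_k-\lambda_k+\frac12=-m_k$. So $c(\lambda,\nu)\ne0$. Therefore $P'(S\otimes1)P\neq0$, which proves the claim.

\smallskip\noindent\emph{Iteration.} Put $\tilde E=\bigotimes_k(\bigwedge^kV)^{\otimes m_k}$ and define $\tilde E'$ similarly. Applying \eqref{step} repeatedly, we obtain a non-zero symmetry breaking operator
\[
S^0:\ \pi_{\lambda+\mu}\longrightarrow\pi_\lambda\otimes\tilde E\longrightarrow\pi'_\nu\otimes\tilde E'\longrightarrow\pi'_{\nu+\mu'} .
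\]
The weight $\mu$ occurs once in $\tilde E$, namely in $E$, and $|\lambda+\xi|<|\lambda+\mu|$ for every other weight $\xi$ of $\tilde E$. By (C), the primary component of $\lambda+\mu$ in $\pi_\lambda\otimes\tilde E$ is therefore $\pi_{\lambda+\mu}$, and it lies in $\pi_\lambda\otimes E$. In the same way, the last arrow factors through $\pi'_\nu\otimes E'$. Thus $S^0$ is obtained from $S$ and a non-zero $H$-map $E\to E'$.

\smallskip\noindent\emph{Cohomology.} Only the primary component of $\lambda+\mu$ contributes to the source in c). So the source is $\Ext^q(M(W_{\lambda+\mu}),\pi_{\lambda+\mu})$, which is one-dimensional, and similarly for the target. The map between them is multiplication by $\langle D^0,S^0\rangle$, where $D^0$ is induced by the inclusion $W'_{\nu+\mu'}\subset W_{\lambda+\mu}$. By Theorem~\ref{main} iii) and multiplicity one, this number is non-zero.
\end{proof}

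\subsection{Orthogonal groups}
Let $G=SO_0(2,m)$ and $H=SO_0(2,m-1)$, with $m\ge3$. Write $\lambda=(a;b)$ and $\nu=(a';b')$, where $b$ and $b'$ are the parameters for $SO(m)$ and $SO(m-1)$. Let $x_1\ge\dots\ge x_m$ be the numbers $\pm b_j$, together with $0$ if $m$ is odd. Define $y_1\ge\dots\ge y_{m-1}$ from $b'$ in the same way, and put $y_0=+\infty$, $y_m=-\infty$.

Then $q=q(\lambda)$ is the number of $x_i$ greater than $a$, and $\fn$ is one-dimensional. So $\mathcal M\ne0$ exactly when the $y_i$ interlace the $x_i$ and $a'>a$. By Theorem~\ref{main}, the pairs joined by a non-zero restriction map are those which satisfy these conditions and also $a'<y_q$. The differential operator has order $a'-a-\frac12$. For $m=3$ this is the setting of \cite{HK,LPSZ}.

\subsection{Cup products}
Let $G_1$ be $U(r,s)$, $Sp(2n,\mathbb R)$, $SO^*(2n)$ or $Spin_0(2,m)$, embedded diagonally in $G_1\times G_1$. Then $\fn\cong\fp_1^+$, and the elements of $\cD$ are Rankin--Cohen brackets. Let $\lambda_1,\lambda_2,\nu$ be regular, with $q(\nu)=q(\lambda_1)+q(\lambda_2)$. By Theorem~\ref{main}, every non-zero bracket induces a non-zero product in coherent cohomology for some bounded intertwining operator $\pi_{\lambda_1}\otimes\pi_{\lambda_2}\to\pi_\nu$. In particular
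\[
\dim\Hom_{G_1}(\pi_{\lambda_1}\otimes\pi_{\lambda_2},\pi_\nu)\ \ge\ \dim\Hom_{K_1}\big(W_\nu,\,W_{\lambda_1}\otimes W_{\lambda_2}\otimes S(\fp_1^+)\big).
\]

\section{Table}

The following pairs satisfy (H1) and (H2). In each row, the stabilizer of $e$ has the same noncompact part as $H$. The letter $V$ denotes the standard representation, except for $Spin_0(2,m)$ in the last row, where it is the spin representation. In the first row $z$ is $0$ on $V^+$ and $-1$ on $V^-$. In the fourth row its eigenvalues on $V$ are $0,\pm1$. In the second, third and last rows they are $\pm\frac12$.

\begin{center}\small
\begin{tabular}{|p{3.2cm}|p{4.5cm}|p{1.7cm}|p{2.6cm}|}\hline
$G$ & $H$ & $F$ & $e$\\\hline
$U(r,s)$ & $U(r-1,s)$ & $V^*$ & fixed covector\\\hline
$U(r,s)$, $Sp(2n,\mathbb R)$, $SO^*(2n)$ & connected centralizer of a $\theta$-stable set of $t$ endomorphisms commuting with $z$ & $\End(V)^t$ & the endomorphisms\\\hline
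$U(n,n)$ & $Sp(2n,\mathbb R)$, $SO^*(2n)$ & $V^*\otimes V^*$ & bilinear form\\\hline
$SO_0(2,m)$ & $SO_0(2,m-t)\times SO(t)$ & $\bigwedge^tV$ & volume vector\\\hline
any & connected centralizer of an element of $\operatorname{Lie}(K)$ & $\fg$ & that element\\\hline
$G_1\times G_1$ as in \S5.4 & diagonal & $V\boxtimes V^*$ & identity of $V$\\\hline
\end{tabular}
\end{center}

Up to isogeny and central factors, the table contains every pair with classical $G$ in the list of holomorphic symmetric pairs \cite[Table 3]{OV2}. The fifth row also contains exceptional pairs, such as $(\mathfrak e_{7(-25)},\mathfrak e_{6(-14)}+\mathfrak{so}(2))$. We make no claim for embeddings that do not satisfy (H2).

\section{List of symbols}

\noindent
$W_\lambda$, $N(\lambda)$, $q(\lambda)$, $\omega_\lambda$, $M(A)$: Section 2.\\
$\pi_\lambda$, $Z_\lambda$, $c_\lambda$, $\varphi_\lambda$: a discrete series, its lowest $K$-type, its cohomology class and its spherical function, Section 2.\\
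$z$, $F$, $e$, $\fn$, $M^k$, $\cD(\lambda,\nu)$, $\langle D,S\rangle$, $\mathcal M$: \S3.1.\\
$\cH$: \S3.2. \quad $F_1$, $\delta$: \S3.3. \quad $S_{u,u'}$, $\cS(\lambda,\nu)$: Section 4.

\end{document}
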